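\documentclass[11pt,a4paper]{article}
\usepackage{jcappub}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{Classifying the cosmological fluids generated by geometrothermodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We find the general local solution of the variational principle of geometrothermodynamics (GTD) with two degrees of freedom, for the Legendre invariant metrics with a constant conformal factor and an arbitrary integer exponent $k$. For $k\neq-1$ there are exactly four families of fundamental equations, each with at most four essential parameters. For $k=-1$ there appear arbitrary functions. The logarithmic entropies used so far to derive Chaplygin gases from GTD are not solutions for any $k$. However, with a different entropy the case $k=-1$ generates their equations of state, together with every generic barotropic fluid. The classification also yields an exactly solvable model of the dark sector that interpolates between the Chaplygin gas and $\Lambda$CDM, with a real and subluminal speed of sound at all times.}

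\begin{document}
\maketitle

\section{Introduction}
\label{sec:int}

In geometrothermodynamics (GTD), the equilibrium states of a system form a submanifold ${\cal E}$ of a phase space ${\cal T}$ that carries a Legendre invariant metric \cite{Quevedo}. The submanifold is specified by the fundamental equation, which we take as the entropy $S(U,V)$ in terms of the energy and the volume. One can also proceed in the opposite direction, and search for the fundamental equations for which ${\cal E}$ is an extremal surface. This principle was introduced by V\'azquez, Quevedo and S\'anchez \cite{VQS} for a family of metrics labeled by an integer $k$ and a conformal factor $\Lambda$.

An important application concerns the dark sector of the Universe. Aviles, Bastarrachea-Almodovar, Campuzano and Quevedo \cite{Aviles} took $k=0$ and a constant $\Lambda$, and showed that
\be
S=S_0\ln\left(U^{1+\alpha}+cV^{1+\beta}\right)
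\label{logS}
\ee
describes a unified dark fluid that extends the generalized Chaplygin gas \cite{KMP,BBS}. In the same setting, further logarithmic terms were added to obtain the modified Chaplygin gas \cite{BQ} and, very recently, the Chaplygin-Jacobi and Chaplygin-Abel gases \cite{KD}. For a review see \cite{LQ}. All these works deal with particular fundamental equations. As far as we know, the general solution of the variational principle has not been found, and so it is not known which cosmological models the principle allows and which it forbids.

In this work we answer that question for constant $\Lambda$ and every $k$. We obtain complete local lists of solutions, eqs.~(\ref{famA})--(\ref{famD}) for $k\neq-1$ and eqs.~(\ref{famE})--(\ref{famH}) for $k=-1$. The entropy (\ref{logS}) belongs to neither list, so that the derivation of the above models from the variational principle must be corrected. We do this with the metric $k=-1$, which replaces the two exponents $\alpha$ and $\beta$ by an arbitrary function. The other metrics are much more restrictive. They lead to an extension of the Chaplygin gas in which $\alpha$ and $\beta$ evolve according to a fixed law.

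The plan of the paper is the following. In Sec.~\ref{sec:gtd} we reduce the variational principle to a problem in flat space. This problem is solved in Sec.~\ref{sec:rigid} for $k\neq-1$ and in Sec.~\ref{sec:flex} for $k=-1$. Section~\ref{sec:dark} contains the resulting models of the dark sector, and in Sec.~\ref{sec:pert} we bound the effect of the pressure on the perturbations of one of them. We close in Sec.~\ref{sec:con} with a discussion of the scope of the results. Newton's constant and the speed of light are set to one.

\section{The variational principle of geometrothermodynamics}
\label{sec:gtd}

The phase space has coordinates $S$, $(E_1,E_2)=(U,V)$ and $(I_1,I_2)=(1/T,P/T)$. Its Gibbs form and its metric are \cite{VQS}
\be
\Theta=dS-\sum_a I_a\,dE_a\ ,\qquad
G=\Theta^2+\Lambda\sum_a (E_aI_a)^{2k+1}dE_a\,dI_a\ ,
\label{G}
\ee
where $\Lambda\neq0$ is a constant. A smooth function $S(U,V)$ defines the surface ${\cal E}$ through $I_a=\partial S/\partial E_a$, so that $\Theta$ vanishes on ${\cal E}$. We assume that $U,V>0$, that $I_1I_2\neq0$, and that the induced metric $g$ is nondegenerate. We call $S$ {\it extremal} if $\int\sqrt{|\det g|}\,d^2E$ is stationary under all compactly supported variations of the embedding. This condition is the system of Nambu-Goto equations of \cite{VQS,Aviles}.

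Our results are local: they hold near each point of an open dense subset of ${\cal E}$. We may therefore pass to a smaller open set whenever it is convenient. Additive constants in $S$ are ignored.

Let us introduce the even integer $m=2k+2$ and the coordinates
\be
X_a=\frac{E_a^m}{m}\ ,\quad Y_a=\frac{I_a^m}{m}\quad(m\neq0)\ ,\qquad
X_a=\ln|E_a|\ ,\quad Y_a=\ln|I_a|\quad(m=0)\ .
\ee
Then $G=\Theta^2+\Lambda\,(dX_1dY_1+dX_2dY_2)$. The pullback of $\Theta$ is of first order in a variation of the embedding, and hence $\Theta^2$ does not contribute to the first variation of the area. Consequently, $S$ is extremal if and only if $Z=(X_1,Y_1,X_2,Y_2)$ is an extremal surface of a {\it flat} space of signature $(2,2)$, i.e., $\Box_gZ=0$.

If $X_1$ and $X_2$ are used as coordinates, $\Box_gZ$ is the normal part of $g^{bc}\partial_b\partial_cZ$. This vector has no $X$ components, so it is tangent only if it vanishes. The five Nambu-Goto equations are thus equivalent to
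\be
g^{bc}\frac{\partial^2Y_a}{\partial X_b\,\partial X_c}=0\ ,\qquad a=1,2\ .
\label{graph}
\ee

The equation $\Box_gZ=0$ is integrated in the classical manner (see e.g.~\cite{Chen}). In null coordinates $(s,t)$ it reads $\partial_s\partial_tZ=0$, and so
\be
Z=A(s)-B(t)\ ,\qquad A=(x_1,y_1,x_2,y_2)\ ,\qquad B=(\tilde x_1,\tilde y_1,\tilde x_2,\tilde y_2)\ ,
\ee
\be
x_1'y_1'+x_2'y_2'=0=\tilde x_1'\tilde y_1'+\tilde x_2'\tilde y_2'\ ,\qquad
N\equiv\sum_a(x_a'\tilde y_a'+y_a'\tilde x_a')\neq0\ .
\label{null}
\ee
If $g$ is indefinite, $s$ and $t$ are real. If $g$ is definite, $t=\bar s$ and the curves $A$ and $-B$ are holomorphic and conjugate to each other. All identities then extend to independent complex $s$ and $t$.

It remains to impose the first law, which is locally equivalent to the Maxwell relation $\sum_adE_a\wedge dI_a=0$. Writing $dX_a\wedge dY_a=J_a\,ds\wedge dt$, we obtain
\be
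J_1+w^{1-m}J_2=0\ ,\qquad J_a=\tilde x_a'y_a'-x_a'\tilde y_a'\ ,\qquad
w=\frac{E_2I_2}{E_1I_1}=\frac{P}{\rho}\ ,
\label{maxwell}
\ee
with $\rho=U/V$. The system (\ref{null})--(\ref{maxwell}) is invariant under the exchange of $s$ and $t$, the exchange of the indices, and the Legendre transformations $(E_a,I_a)\to(-I_a,E_a)$, which act as $X_a\leftrightarrow Y_a$.

One case can be settled at once. If $J_1$ vanishes identically, $S$ is the sum of a function of $U$ and a function of $V$. Then $g$ is diagonal, and eq.~(\ref{graph}) is equivalent to
\be
Y_a=\kappa_aX_a+{\rm const}\ ,\qquad\kappa_1\kappa_2\neq0\ .
\label{sep}
\ee
In the derivations that follow we can thus assume that $J_1J_2\neq0$.

\section{The fluids of the metrics with $k\neq-1$}
\label{sec:rigid}

In this section we prove that {\it for $k\neq-1$ the extremal fundamental equations are exactly}
\begin{eqnarray}
S&=&\pm\int(\kappa_1U^m+c_1)^{1/m}dU\pm\int(\kappa_2V^m+c_2)^{1/m}dV\ ,\label{famA}\\
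S&=&\kappa_1(U+c_1)(V+c_2)\ ,\label{famB}\\
S&=&\pm\int^{U/V}(\kappa_1z^m+\kappa_2z^{-m})^{-1/m}\,\frac{dz}{z}\ ,\label{famC}\\
S&=&\pm\int^{UV}(\kappa_1z^m+\kappa_2z^{2m})^{1/(2m)}\,\frac{dz}{z}\ .\label{famD}
\end{eqnarray}
Here $\kappa_a\neq0$ and $c_a$ are real constants, the signs are independent, and the expressions under the roots must be positive.

The family (\ref{famA}) is just (\ref{sep}). In all other cases, eq.~(\ref{maxwell}) implies that
\be
\Omega^m=W^{m-1}\ ,\qquad \Omega=-\frac{J_1}{J_2}\ ,\qquad W=\frac{X_1Y_1}{X_2Y_2}\ .
\label{master}
\ee
The idea of the proof is that, $m$ being even, $W$ cannot have simple zeros or poles when it is continued to the complex domain.

\paragraph{Curves with a constant component.}
We may assume that each of the eight derivatives in (\ref{null}) vanishes either identically or nowhere. Suppose that one of them vanishes. By (\ref{null}) and the symmetries, we can take $y_1'=y_2'=0$. Then $Y_a$ depends only on $t$ and $J_a=-x_a'\tilde y_a'\neq0$. By (\ref{null}), $\tilde x_1'$ and $\tilde x_2'$ are both zero or both nonzero.

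If they are zero, $E_a$ depends only on $s$ and $I_a$ only on $t$. The Maxwell relation gives $dE_2/dE_1=-dI_1/dI_2$, and both sides must be constant. In the original variables $U$ and $V$ are independent, so that $I_1$ is an affine function of $V$ and $I_2$ an affine function of $U$. This is the family (\ref{famB}). Conversely, for this family $g\propto dU\,dV$ is nondegenerate wherever $w\neq-1$, and each component of $Z$ depends on a single null coordinate. Hence it is extremal.

If they are nonzero, let $p=x_2'/x_1'$ and $\tilde p=\tilde x_2'/\tilde x_1'$. Since $p\,\Omega$ depends only on $t$, eq.~(\ref{master}) gives $\partial_s\partial_t\ln(X_1/X_2)=0$, i.e., $(X_2/X_1)^2=p\tilde p$. The logarithmic derivative of (\ref{master}) with respect to $s$ then becomes $(m+1)p'=0$. Thus $X_2/X_1$ does not depend on $s$ and must equal $x_2'/x_1'=p$. It follows that $\tilde p=p$ and $N=x_1'(\tilde y_1'+\tilde p\,\tilde y_2')=0$, which is excluded.

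From now on, none of the eight components is constant.

\paragraph{A parity condition.}
Let ${\cal A}$ and ${\cal B}$ be the Zariski closures in $\mathbb{C}^8$ of the curves $(A,A')$ and $(B,B')$. By the descending chain condition, we can shrink the parameter domains until no further shrinking reduces these sets. They are then irreducible, because if two closed sets cover a domain, one of them has interior points. We remove from ${\cal A}$ and ${\cal B}$ the singular points and the points where the differential of a component of $A$ or $B$ vanishes. Equation (\ref{master}) holds on ${\cal A}\times{\cal B}$ as an identity between nonzero rational functions.

Each of the four functions $X_a=x_a-\tilde x_a$ and $Y_a=y_a-\tilde y_a$ has zeros on ${\cal A}\times{\cal B}$, since a nonconstant regular function omits only finitely many values. Any component $D$ of its zero set is a smooth hypersurface that projects submersively to both factors, and the function vanishes on $D$ to first order. From (\ref{master}) we have $(m-1)\,{\rm ord}_DW=m\,{\rm ord}_D\Omega$, so that ${\rm ord}_DW$ is even. Therefore, {\it either two or four of the functions $X_1,Y_1,X_2,Y_2$ vanish on $D$.}

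If two of them, say $X_1$ and $X_2$, vanish on $D$, their differentials are proportional there, and so $dx_1\wedge dx_2=0$ on ${\cal A}$. Hence $x_1$ and $x_2$ are algebraically dependent. Moreover, $(x_1,x_2)$ and $(\tilde x_1,\tilde x_2)$ fill the same irreducible plane curve, up to finitely many points. The same holds for any other pair.

\paragraph{The two indices must share a zero.}
Suppose that no $D$ is common to a function with index 1 and a function with index 2. Then $X_a$ and $Y_a$ have the same zero set. This means that the plane curve filled by $(x_a,y_a)$ meets a generic vertical or horizontal line only once, so that $y_a$ is a M\"obius function of $x_a$. It is not affine, because $J_a\neq0$. Adding a common constant vector to $A$ and $B$, we get $x_ay_a=\tilde x_a\tilde y_a=b_a$ with constants $b_a\neq0$. The null conditions become
\be
(\ln x_2)'=\lambda(\ln x_1)'\ ,\qquad(\ln\tilde x_2)'=\pm\lambda(\ln\tilde x_1)'\ ,\qquad\lambda^2=-b_1/b_2\ .
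\label{lam}
\ee
With $e^{2\theta_a}=x_a/\tilde x_a$ we find $X_aY_a=-4b_a\sinh^2\theta_a$ and $J_a=2b_a(\ln x_a)'(\ln\tilde x_a)'\sinh2\theta_a$. Then eq.~(\ref{master}) reads
\be
b_1^{m-1}\chi(\theta_1)=b_2^{m-1}\chi(\theta_2)\ ,\qquad\chi(\theta)=\frac{\sinh^{m-2}\theta}{\cosh^m\theta}\ .
\label{chi}
\ee
The lower sign in (\ref{lam}) is impossible, since it makes $\theta_1$ and $\theta_2$ independent. With the upper sign $\theta_2=\lambda\theta_1+c$, and (\ref{chi}) holds for all complex $\theta_1$. The points where $\chi$ has order $-m$ form the set $i\pi(\mathbb{Z}+\frac12)$, which $\theta\mapsto\lambda\theta+c$ must map onto itself. Hence $\lambda=\pm1$ and $c\in i\pi\mathbb{Z}$. But then $\chi(\theta_2)=\chi(\theta_1)$ and $b_2=-b_1$, which contradicts (\ref{chi}) because $m-1$ is odd.

\paragraph{The curves are algebraic.}
After a Legendre transformation, we can now assume that $X_1$ and $X_2$ vanish on a common $D$. The plane curve of $(x_1,x_2)$ is not a line, since otherwise (\ref{null}) would give $N=0$. Thus $p=dx_2/dx_1$ is a nonconstant algebraic function of $x_1$.

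Suppose that $y_1$ were algebraically independent of $x_1$, and hence of $x_2$. By the parity condition it would depend on $y_2$. The null condition $dy_1/dy_2=-p$ would then make $p$, and with it $x_1$, algebraic in $y_1$, which is a contradiction. The same argument applies to $y_2$ and to $B$. Therefore, $A$ and $B$ lie on algebraic curves, whose compact normalizations we denote by $C$ and $\tilde C$. Since $\Omega$ depends only on the tangent directions, eq.~(\ref{master}) holds on $C\times\tilde C$. The image of $D$ in this product is a curve, which we also call $D$.

Near a generic point of $D$ we choose the parameters $s=x_1$ and $t=\tilde x_1$. Then $D$ is the diagonal $s=t$, and $x_2$ and $\tilde x_2$ are the same function. With $q=y_2'$ and $\tilde q=\tilde y_2'$, the null conditions give $y_1'=-pq$ and $\tilde y_1'=-p\tilde q$, so that
\be
\Omega=\frac{p(s)q(s)-p(t)\tilde q(t)}{p(t)q(s)-p(s)\tilde q(t)}
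=1+\frac{[p(s)-p(t)]\,[q(s)+\tilde q(t)]}{p(t)q(s)-p(s)\tilde q(t)}\ .
\label{Om}
\ee
Notice that $X_1/X_2$ is symmetric in $s$ and $t$ and equals $1/p$ on $D$. The restrictions $u_a(s)=Y_a(s,s)$ satisfy
\be
u_2'=q-\tilde q\ ,\qquad u_1'=-p\,u_2'\ .
\label{u}
\ee

\paragraph{The case $q=\tilde q$.}
Here the $u_a$ are constants and, by the parity condition, both are zero or both are nonzero. If they are nonzero, the symmetry of $\Omega$ in $s$ and $t$ implies that $(\partial_s-\partial_t)\ln(Y_1/Y_2)=0$ on $D$. This gives $p=-u_1/u_2$, although $p$ is not constant.

If they are zero, on $D$ we have $W=-1$ and $\Omega=(\nu+1)/(\nu-1)$, where $\nu=pq'/(p'q)$. Then $\Omega^m=-1$, so that $\nu$ is a constant that is not real. However, $p$ and $q$ are meromorphic on $C$, and the residue of $dq/q=\nu\,dp/p$ at a zero of $p$ shows that $\nu$ is rational. This case is therefore impossible.

\paragraph{The case $q\neq\tilde q$.}
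We expand (\ref{master}) to second order around $D$. On $D$ itself $\Omega=1$, and so $u_1=\zeta pu_2$ with $\zeta^{m-1}=1$. Differentiating and using (\ref{u}), we obtain $dp/p=-(1+1/\zeta)\,du_2/u_2$. The residue at a zero of $u_2$, on the compact normalization of $D$, shows that $\zeta$ is rational. Since $m-1$ is odd, $\zeta=1$. Hence $u_1=pu_2$ and $u_2\propto p^{-1/2}$.

At first order, we find on $D$
\be
(\partial_s-\partial_t)\ln W=-\frac{2(q+\tilde q)}{u_2}\ ,\qquad
(\partial_s-\partial_t)\ln\Omega=\frac{2p'(q+\tilde q)}{p\,u_2'}=-\frac{4(q+\tilde q)}{u_2}\ .
\ee
Then (\ref{master}) gives $(m+1)(q+\tilde q)=0$, i.e., $\tilde q=-q$. It follows that $Y_a=\frac12[u_a(s)+u_a(t)]$, that $Y_1/Y_2=\sqrt{p(s)p(t)}$, and that $q\propto p^{-3/2}p'$.

At second order, we put $s-t=2\eta$ and evaluate the coefficients at $(s+t)/2$. In terms of the Schwarzian derivative of $x_2$, namely $\Sigma=p''/p-\frac32(p'/p)^2$, the result is
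\begin{eqnarray}
W&=&\frac{(s-t)\sqrt{p(s)p(t)}}{x_2(s)-x_2(t)}=1+\frac{\Sigma}{3}\,\eta^2+{\cal O}(\eta^4)\ ,\\
\Omega&=&1+\frac{2p'q'}{pq}\,\eta^2+{\cal O}(\eta^4)=1+2\Sigma\,\eta^2+{\cal O}(\eta^4)\ .
\end{eqnarray}
Thus $(5m+1)\Sigma=0$, and $x_2$ is a M\"obius function. After a common shift of $s$ and $t$ we have $p=\kappa/s^2$ and
\be
X_1=s-t\ ,\quad X_2=\kappa\,\frac{s-t}{st}\ ,\quad Y_1=\kappa c\,\frac{s+t}{st}\ ,\quad Y_2=c\,(s+t)\ ,
\label{param}
\ee
with $\kappa c\neq0$. Conversely, (\ref{param}) satisfies (\ref{null}), with $N=2\kappa c\,(t^{-2}-s^{-2})$, which is nonzero when $X_1Y_2\neq0$.

Finally, we return to the thermodynamic variables. Eliminating $s$ and $t$ gives
\be
X_1Y_1=X_2Y_2\equiv\Pi\ ,\qquad\Pi^2=b_1X_1X_2+b_2(X_1X_2)^2\ ,
\label{Pi}
\ee
where now $b_1=4\kappa c^2$ and $b_2=c^2$. These relations hold on the original real surface, where $X_1X_2$ is not constant, and so $b_1$ and $b_2$ are real. The total Legendre transformation replaces $X_1X_2$ by $\Pi^2/(X_1X_2)$ and preserves the form of (\ref{Pi}). A partial one turns the second relation into $b_1/\Pi=X_2/X_1-b_2X_1/X_2$, up to the exchange of the indices.

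Therefore, $UI_1=\pm VI_2$ is a known nonconstant function of $UV$ or of $U/V$. The Maxwell relation $V\partial_V(UI_1)=U\partial_U(VI_2)$ selects the upper sign in the first case and the lower sign in the second. Integration yields (\ref{famD}) and (\ref{famC}), respectively. Both are extremal because they admit the parametrization (\ref{param}), up to a Legendre transformation. This completes the proof.

\section{The fluids of the metric with $k=-1$}
\label{sec:flex}

We now show that {\it for $k=-1$ the extremal fundamental equations are exactly the members with nondegenerate $g$ of the following four classes.} The first class consists of the power laws
\be
S=c_1\int U^\alpha dU+c_2\int V^\beta dV\quad(\alpha\beta\neq0)\ ,\qquad S=c\,U^\mu V^\nu\ .
\label{famE}
\ee
The ideal gas ($\alpha=\beta=-1$) and the product of powers already appear in \cite{VQS}. The second class contains an arbitrary function $f$,
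\be
S=V^\sigma f(U/V^\gamma)\quad{\rm with}\quad\sigma=\frac{1+\gamma^2}{1+\gamma}\ ,\qquad{\rm or}\qquad S=Uf(V)\ .
\label{famF}
\ee
The third class consists of the following surfaces and their Legendre transforms:
\be
I_a=I_a(t)\ ,\quad E_1=\frac{s\,n(t)}{I_1'}\ ,\quad E_2=-\frac{(s+1)\,n(t)}{I_2'}\ ,\qquad
n'(I_1I_2)'=n\,(I_1''I_2+I_1I_2'')\ .
\label{famG}
\ee

To describe the last class, consider on $\mathbb{C}^4$ the symplectic form $[\ell,\tilde\ell]=\ell_1\tilde\ell_2-\ell_2\tilde\ell_1+\ell_3\tilde\ell_4-\ell_4\tilde\ell_3$. Let $L$ be a plane and $\tilde L$ its symplectic complement. On the directions $\ell\in L$ define
\be
F^2=-\frac{\ell_3\ell_4}{\ell_1\ell_2}\ ,\qquad
\omega_L=\frac{(F\ell_1,\,F\ell_2,\,\ell_3,\,\ell_4)}{\ell_3+\ell_4-F(\ell_1+\ell_2)}\,\frac{dF}{F}\ ,
\label{omega}
\ee
and define $\tilde F$ and $\omega_{\tilde L}$ in the same way. The class consists of the real surfaces of the form
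\be
Z=\int\omega_L+\int\omega_{\tilde L}\ ,
\label{famH}
\ee
with the integration constants chosen so that $w=F\tilde F$. The integrals are at most elliptic, and only finitely many parameters are involved.

The separable case (\ref{sep}) gives the first expression in (\ref{famE}). For the others we adapt an argument on the spans of null curves, which is known for a constant symplectic form \cite{Anciaux}. The key fact is that for $m=0$ the function $w$ factorizes,
\be
w=F(s)\tilde F(t)\ ,\qquad dF/F=dx_2+dy_2-dx_1-dy_1\ ,
\label{F}
\ee
where $\tilde F$ is related in the same way to the curve $-B$. Let $\ell=(x_1',y_1',Fx_2',Fy_2')$ and $\tilde\ell=(\tilde x_1',\tilde y_1',\tilde F\tilde x_2',\tilde F\tilde y_2')$. The Maxwell relation and the null condition for $A$ become
\be
[\ell(s),\tilde\ell(t)]=0\ ,\qquad F^2\ell_1\ell_2+\ell_3\ell_4=0\ .
\label{span}
\ee
We shrink the domain until the spans $L$ of $\ell(s)$ and $\tilde L$ of $\tilde\ell(t)$ no longer decrease. By (\ref{span}), $\dim L+\dim\tilde L\le4$. Up to the exchange of $s$ and $t$, there are three possibilities.

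\paragraph{$L$ is a line and $F$ is constant.}
Then $A'$ has a constant direction, which by (\ref{F}) is of the form $(\gamma,\sigma-\gamma,\delta,\sigma-\delta)$. It is null if $\sigma(\gamma+\delta)=\gamma^2+\delta^2$. If $g$ is indefinite this direction is real, and $(\gamma,\delta)\neq(0,0)$ because $U$ and $V$ are coordinates. Hence $\sigma\neq0$. The vector field $\xi=\gamma U\partial_U+\delta V\partial_V$ satisfies $\xi I_1=(\sigma-\gamma)I_1$ and $\xi I_2=(\sigma-\delta)I_2$, i.e., $\xi S=\sigma S$ after a shift of $S$. The choices $\delta=1$ and $\delta=0$ give (\ref{famF}).

Conversely, for (\ref{famF}) each $Y_a$ is a linear function of $X_1$ and $X_2$ plus a function of $\delta X_1-\gamma X_2$. The differential of this last variable is null, because its kernel $\xi$ is null. Thus eq.~(\ref{graph}) holds.

If $g$ is definite, $B$ is also a line, and the surface is a plane on which $w$ is constant. Then $UI_1=VI_2/w\propto U^\mu V^\nu$, and the Maxwell relation gives $\nu=w\mu$. This leads to (\ref{famE}), whose members are planes and hence extremal.

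\paragraph{$L$ is a line and $F$ is not constant.}
Now (\ref{span}) requires $\ell_1\ell_2=\ell_3\ell_4=0$. After a Legendre transformation, $y_1'=y_2'=0$ and $x_1'x_2'\neq0$. The metric is indefinite, since otherwise $Y_a$ would be constant and $J_a=0$. The proportionality of $x_1'$ and $Fx_2'$ says that $e^{x_2}$ is an affine function of $e^{x_1}$. Its constant term is nonzero because $F$ is not constant. We can thus choose $s$ so that $E_1=s\,e_1(t)$ and $E_2=(s+1)\,e_2(t)$. The only conditions left are the Maxwell relation $e_1I_1'+e_2I_2'=0$ and the null condition $\sum_ae_a'I_a'/(e_aI_a)=0$. They are equivalent to (\ref{famG}).

\paragraph{$L$ and $\tilde L$ are planes.}
In this case $\tilde L$ is the symplectic complement of $L$. If $F$ were constant, the vectors $A'$ would span a totally null plane inside the hyperplane $x_1+y_1=x_2+y_2$. This is impossible, because the hyperplane is three-dimensional and its metric is nondegenerate. If $\ell_1\ell_2$ vanished on $L$, so would $\ell_3\ell_4$. Then $L=\tilde L$ would be a null coordinate plane and $N=0$.

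Therefore, (\ref{span}) determines $F^2$ as in (\ref{omega}). The vector $A'$ is proportional to $(F\ell_1,F\ell_2,\ell_3,\ell_4)$, and (\ref{F}) fixes the factor, giving $dA=\omega_L$. Likewise $-dB=\omega_{\tilde L}$, and we arrive at (\ref{famH}). Conversely, (\ref{famH}) satisfies (\ref{F}), the Maxwell relation and both null conditions by construction. The classification is now complete.

\section{Unified models of the dark sector}
\label{sec:dark}

In a homogeneous and isotropic universe with scale factor $a$ we take $V=a^3$. The continuity equation $dU=-PdV$ then states that $S$ is constant. We denote by $c_s^2=dP/d\rho$ the square of the adiabatic speed of sound.

Let us begin with the known models. The entropy (\ref{logS}) and its extensions in \cite{BQ,KD} are of the form
\be
S=c\ln V+f(z)\ ,\qquad z=U/V^\gamma\ ,
\label{logfam}
\ee
with $\gamma=(1+\beta)/(1+\alpha)\neq0$. {\it No entropy of this form is extremal, for any $k$, unless $w$ is constant.} Indeed, (\ref{logfam}) implies
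\be
\gamma\,UI_1+VI_2=c\ .
\label{euler}
\ee
For the family (\ref{famA}) this forces both terms to be constant, and for (\ref{famB}) it forces $c_1=c_2=0$, i.e., $w=1$. The families (\ref{famC}) and (\ref{famD}) have $w=-1$ and $w=1$. For $k=-1$, the vector $\xi=\gamma U\partial_U+V\partial_V$ has $g(\xi,\xi)=-\Lambda(1+\gamma^2)\neq0$, so that $dz$ is not null. By (\ref{graph}), $UI_1$ and $VI_2$ are then proportional to powers of $z$. By (\ref{euler}) the two exponents coincide, and $w$ is again constant.

This corrects the statements of \cite{Aviles,BQ} that such entropies solve the Nambu-Goto equations with constant $\Lambda$. There is no conflict with \cite{VQS}, where $\Lambda$ is allowed to be a function adjusted to each fundamental equation.

The equations of state themselves can be recovered with $k=-1$. Those following from (\ref{logfam}) have $w=w(z)$. For any such function, with $w\neq0,-\gamma$ and $\gamma\neq-1$, consider the member of (\ref{famF}) given by
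\be
S=V^\sigma\exp\left[\sigma\int\frac{dz}{z\,(w+\gamma)}\right]\ .
\label{newS}
\ee
It satisfies $UI_1=\sigma S/(w+\gamma)$ and $VI_2=w\,UI_1$, as required. Since $\xi$ is now null, $g$ is nondegenerate precisely where the following quantity is nonzero:
\be
\Delta=\frac{2}{\Lambda}\,g(\xi,U\partial_U)
=\sigma-2\gamma+\frac{1+\gamma^2}{w+\gamma}+\frac{\gamma(1-w)}{w(w+\gamma)}\,\frac{dw}{d\ln z}\ .
\ee
Thus, {\it every such equation of state $P=\rho\,w(U/V^\gamma)$ follows from an extremal fundamental equation wherever $\Delta\neq0$.}

For $\gamma=1$ the entropy (\ref{newS}) is extensive and $\Delta=(1-w)c_s^2/[w(1+w)]$. Hence all barotropic fluids with $c_s^2\neq0$ and $w\neq0,\pm1$ are included. For the model of \cite{Aviles}, where $w\propto z^{-1-\alpha}$, $\Delta$ vanishes identically only if $\alpha=\beta=0$, and the logarithm in (\ref{logS}) is replaced by a definite power,
\be
S=S_0\left|U^{1+\alpha}+cV^{1+\beta}\right|^{\sigma/(1+\beta)}\ .
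\ee
The observational constraints of \cite{Aviles} depend only on the equation of state and are not affected.

Furthermore, the entropy $S=U\exp\int w(V)\,dV/V$ belongs to (\ref{famF}) and has $\det g\propto(1+w)^2$. It reproduces any prescribed history $w(a)\neq0,-1$. Apart from these two values, the metric with $k=-1$ places no restriction on the evolution of the fluid.

The situation is very different for $k\neq-1$. Let us require of a unified fluid that it be defined for all $a>0$, with $-1<w<0$ and $c_s^2\ge0$, and that $\rho a^3$ tend to a positive constant as $a\to0$. Since $\rho$ decreases with $V$, $|P|$ cannot decrease. This excludes (\ref{famB}), for which $P\propto(V+c_2)^{-2}$ at constant $S$. The families (\ref{famC}) and (\ref{famD}) are excluded by their values of $w$. Only (\ref{famA}) remains, and it gives
\be
P=-\left(\frac{\kappa_2V^m+c_2}{\kappa_1U^m+c_1}\right)^{1/m}\ .
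\ee
Using $d\ln U/d\ln V=-w$, we obtain
\be
c_s^2=-\frac{w}{1+w}\,(\beta+w\alpha)\ ,\qquad
\alpha=\frac{\kappa_1U^m}{\kappa_1U^m+c_1}\ ,\qquad
\beta=\frac{\kappa_2V^m}{\kappa_2V^m+c_2}\ .
\label{cs}
\ee
This is the speed of sound of \cite{Aviles}, but with exponents that evolve. Both are constant only for the original Chaplygin gas, $\alpha=\beta=1$.

For $k\ge0$ the requirements above fix $\beta=1$. In fact, since $|P|$ does not decrease, $U$ is unbounded. Hence $\kappa_1>0$ and $\alpha$ has a positive lower bound. The existence of the solution at small $V$ demands $c_2\ge0$. If $c_2>0$, then $\beta={\cal O}(V^m)$ with $m\geq 2$, whereas $|w|$ is at least of order $V$, so that $c_s^2<0$ at early times. Therefore $c_2=0$.

For $k\le-2$, in contrast, the exponents can decay to zero at late times. A simple example is the following member of (\ref{famA}) with $k=-2$:
\be
S=\sqrt{U^2+b^2}-\sqrt{\rho_\Lambda^2V^2+b^2}\ ,
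\label{model}
\ee
where $b$ and $\rho_\Lambda$ are positive constants. Writing $b=\rho_\Lambda a_*^3$ and denoting the constant value of $S$ by $\rho_m>0$, we find the exact solution
\be
\rho^2=\rho_\Lambda^2+\frac{2\rho_\Lambda\rho_m}{a^3}\sqrt{1+\frac{a_*^6}{a^6}}+\frac{\rho_m^2}{a^6}\ .
\label{rho}
\ee
The fluid behaves as dust at early times and as a cosmological constant at late times. The limit $a_*\to0$ is the $\Lambda$CDM model, and the limit $a_*\to\infty$ with $\rho_ma_*^3$ fixed is the Chaplygin gas.

To study the speed of sound, let $v=\rho_\Lambda V$, $r=\sqrt{v^2+b^2}$ and $R=\sqrt{U^2+b^2}=r+\rho_m$. Then $\alpha=b^2/R^2$, $\beta=b^2/r^2$, and
\be
w=-\frac{v^2R}{U^2r}\ ,\qquad 1+w=\frac{\rho_m(Rr+b^2)}{U^2r}\ ,\qquad
c_s^2=\frac{b^2v^2(R^2+Rr+v^2)}{U^2r^2(Rr+b^2)}\ .
\label{wcs}
\ee
Clearly $-1<w<0$ and $c_s^2>0$. Moreover, from $v<U$ and $b^2<Rr$ we get
\be
\frac{b^2v^2}{U^2}(R^2+Rr+v^2)<b^2(Rr+b^2)+2b^2v^2<r^2(Rr+b^2)\ .
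\ee
Hence {\it $0<c_s^2<1$ at all times and for all positive values of the parameters.} In the model of \cite{Aviles} with $\alpha\neq\beta$, instead, $c_s^2$ tends to $-(1+\beta)/(1+\alpha)$ in the future. We note that the entropy (\ref{model}) has a positive temperature but a negative heat capacity, like the dark energy fluid discussed in \cite{Aviles}.

Finally, eq.~(\ref{wcs}) shows that $-w/(1+w)\le v^2/(\rho_mr)\le v/\rho_m$. Together with (\ref{cs}), this gives
\be
c_s^2\le\frac{\epsilon\,y}{1+y^2}\le\frac{\epsilon}{2}\ ,\qquad
\frac{1}{1+w}\le1+\epsilon\,y\ ,\qquad
y=\frac{a^3}{a_*^3}\ ,\quad\epsilon=\frac{\rho_\Lambda}{\rho_m}\,a_*^3\ .
\label{bounds}
\ee
The speed of sound thus dies out after the epoch $a_*$. An early transition from dust to $\Lambda$CDM was proposed on phenomenological grounds in \cite{Piattella}.

\section{Linear perturbations}
\label{sec:pert}

The main difficulty of Chaplygin-like models is that the pressure produces oscillations or an exponential growth in the power spectrum \cite{Sandvik}. We now bound this effect for the fluid (\ref{model}). We consider a spatially flat universe that contains only this fluid, so baryons and radiation are neglected. For adiabatic perturbations of comoving wavenumber $K$, the Newtonian potential satisfies \cite{MFB}
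\be
\ddot\Phi+3(1+c_s^2){\cal H}\dot\Phi+\left[3(c_s^2-w){\cal H}^2+c_s^2K^2\right]\Phi=0\ ,
\ee
where a dot denotes $d/d\tau$, $\tau$ is the conformal time, and ${\cal H}=\dot a/a$. We introduce the curvature perturbation ${\cal R}=\Phi+2(\dot\Phi+{\cal H}\Phi)/[3(1+w){\cal H}]$. The growing mode, normalized by ${\cal R}(0)=1$, then obeys
\be
\Phi=\frac{3{\cal H}}{2a^2}\int_0^\tau a^2(1+w){\cal R}\,d\tau'\ ,\qquad
\dot{\cal R}=-\frac{c_s^2K^2}{a^2(1+w)}\int_0^\tau a^2(1+w){\cal R}\,d\tau'\ .
\label{volterra}
\ee
Let $\tau_0$ be the present time, at which $a=1$, and define the length $\lambda_s$ by
\be
\lambda_s^2=\int_0^{\tau_0}\frac{c_s^2\,d\tau}{a^2(1+w)}\int_0^\tau a^2(1+w)\,d\tau'\ .
\ee
As long as ${\cal R}$ is positive, eq.~(\ref{volterra}) shows that it decreases. Hence ${\cal R}\le1$, and inserting this bound in (\ref{volterra}) gives ${\cal R}\ge1-K^2\lambda_s^2$. If $K\lambda_s<1$, it follows that ${\cal R}$ cannot reach zero before $\tau_0$, and
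\be
1-K^2\lambda_s^2\le\frac{\Phi_K(\tau)}{\Phi_{K=0}(\tau)}\le1\ ,\qquad\tau\le\tau_0\ .
\ee
By the Poisson equation, the same ratio measures the suppression of the comoving density contrast. On these scales there are neither oscillations nor instabilities.

To estimate $\lambda_s$, let $\Omega_m=8\pi\rho_m/(3H_0^2)$. Since $\rho\ge\rho_ma^{-3}$, we have $d\tau\le da/(H_0\sqrt{\Omega_ma})$. Using also $1+w\le1$, the bounds (\ref{bounds}), and $\int_0^\infty x^3dx/(1+x^6)=\pi/(3\sqrt3)$, we obtain
\be
\lambda_s^2\le\frac{2}{5\Omega_mH_0^2}\int_0^1\frac{c_s^2\,da}{1+w}
\le\frac{2\epsilon}{5\Omega_mH_0^2}\left(\frac{\pi a_*}{3\sqrt3}+\epsilon\right)\ .
\ee
For instance, $\Omega_m=0.24$ and $a_*\le10^{-2}$ give $\lambda_s<0.54\,h^{-1}$Mpc. The suppression is then below $1.2\%$ for all $K\le0.2\,h\,{\rm Mpc}^{-1}$. In this regime the background is also very close to $\Lambda$CDM, because (\ref{rho}) implies $1\le\rho/(\rho_\Lambda+\rho_ma^{-3})\le1+\epsilon$.

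\section{Concluding remarks}
\label{sec:con}

We have determined all the fundamental equations $S(U,V)$ that the variational principle of GTD generates locally from the metrics (\ref{G}) with constant $\Lambda$. The answer depends sharply on $k$. For $k=-1$, every extensive entropy with a nondegenerate metric is extremal. The extended Chaplygin gas of \cite{Aviles} then becomes one member of a class with an arbitrary function, once its logarithmic entropy is replaced by a suitable power. For the same reason, deriving a fluid from this metric does not single it out among other models.

For $k\neq-1$, which includes the metric used in \cite{Aviles,BQ,KD}, the principle is predictive. It allows four families, and only one of them can unify dark matter and dark energy with $c_s^2\geq0$ at all times. This family contains the original Chaplygin gas, but not the generalized gas with $0<\alpha<1$. For $k=-2$ it also contains the model (\ref{rho}), which has a subluminal speed of sound and no gradient instabilities.

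We have not fitted this model to observations, and the bound of Sec.~\ref{sec:pert} applies to a single fluid at linear order. On the geometric side, we have not treated more than two degrees of freedom, the other GTD metrics reviewed in \cite{LQ} (including those with unequal weights in (\ref{G})), or the weaker principle in which the variations must preserve the first law. The reduction to flat space of Sec.~\ref{sec:gtd} holds for any number of variables and any constant weights, and it offers a starting point for those two extensions.

\end{document}
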